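\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Om}{\mathscr{O}}
\newcommand{\Ext}{\mathscr{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\norm}[1]{\|#1\|}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Parabolic Problems in the Full Range of Power Weights]{Maximal Regularity for Parabolic Problems with Inhomogeneous Boundary Conditions in the Full Range of Power Weights}
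\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35K52, 46E35; Secondary: 42B25, 47A60}
\keywords{compatibility conditions, functional calculus, Lopatinskii-Shapiro condition, maximal regularity, traces, weights}

\begin{abstract}
We prove weighted $L^q$-$L^p$-maximal regularity for vector-valued parabolic problems of order $2n$ with inhomogeneous boundary conditions of Lopatinskii-Shapiro type. The spatial weight is $\operatorname{dist}(\cdot,\partial\Om)^\gamma$ with $-1<\gamma<(2n-n^*)p-1$, where $n^*$ is the highest order of the boundary operators. This range is optimal, and no parameter value in it is excluded. In the borderline case the initial and boundary data are coupled by an explicit integral condition. In the same range the elliptic realizations have a bounded $H^\infty$-calculus, which answers a question of Hummel and Lindemulder.
\end{abstract}

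\maketitle

\section{Introduction}

The subject of this paper is the parabolic initial-boundary value problem
\begin{equation}\label{eq:P}
\begin{aligned}
\partial_tu+\cA(x,D,t)u&=f &&\text{on }J\times\Om,\\
\cB_j(x',D,t)u&=g_j &&\text{on }J\times\partial\Om,\quad j=1,\dots,n,\\
u(0)&=u_0 &&\text{on }\Om.
\end{aligned}
\end{equation}
Here $J=(0,T)$ is finite, and $\Om\subset\R^d$ is a half-space or a smooth domain with compact boundary. The operator $\cA$ has order $2n$ and $\cB_j$ has order $n_j<2n$. Their coefficients are bounded operators on a UMD space $X$. With $v_\mu(t)=|t|^\mu$ and $w_\gamma=\operatorname{dist}(\cdot,\partial\Om)^\gamma$, the \emph{maximal $L^q_\mu$-$L^p_\gamma$-regularity problem} asks for the exact class of data for which \eqref{eq:P} has a unique solution in
\[
W^1_q(J,v_\mu;L^p(\Om,w_\gamma;X))\cap L^q(J,v_\mu;W^{2n}_p(\Om,w_\gamma;X)).
\]
The smoothness required of $g_j$, measured in time derivatives, is
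\[
\kappa_j=1-\frac{n_j}{2n}-\frac{1+\gamma}{2np},
\]
so a larger $\gamma$ admits rougher boundary data.

Denk, Hieber \& Pr\"uss \cite{DHP2} treated the unweighted problem, and Meyries \& Schnaubelt \cite{MS} added temporal weights for $p=q$. Lindemulder \cite[Theorem~3.4]{Li} obtained the result for all $p,q\in(1,\infty)$ and $\mu\in(-1,q-1)$ under two restrictions:
\begin{equation}\label{eq:old}
\gamma\in(-1,p-1)\qquad\text{and}\qquad \kappa_j\neq\tfrac{1+\mu}{q}\quad\text{for all }j.
\end{equation}
The first one says that $w_\gamma$ is a Muckenhoupt $A_p$-weight. Such weights also appear in the work of Dong \& Gallarati \cite{DG}.

Beyond the $A_p$-range, the results in weighted Lebesgue and Sobolev spaces known to us concern second order or special operators. Following work of Krylov \cite{Kr}, Lindemulder \& Veraar \cite{LV} treated the Dirichlet heat equation for $\gamma\in(-1,2p-1)\setminus\{p-1\}$. For the Laplacian, higher regularity and rough domains are studied in \cite{LLRV,DR1,Ro}, and for the damped plate equation and the Stokes operator we refer to \cite{DR2,He}. The general problem \eqref{eq:P} was solved for large $\gamma$ by Hummel \& Lindemulder \cite{HL} in weighted Triebel-Lizorkin and Besov spaces. For $\gamma\ge p-1$ this does not cover $L^p(\Om,w_\gamma)$. In \cite[Section~1]{HL} they ask for a bounded $H^\infty$-calculus of general elliptic boundary value problems on $L^p(\Om,w_\gamma)$, and for the solution of the maximal $L^q_\mu$-$L^p_\gamma$-regularity problem.

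We settle both questions. Theorem~\ref{thm:main} replaces \eqref{eq:old} by the single condition
\begin{equation}\label{eq:range}
-1<\gamma<(2n-n^*)p-1,\qquad n^*:=\max_jn_j,
\end{equation}
whose upper bound just says that all $\kappa_j$ are positive. The values $\gamma\in p\N-1$ and $\kappa_j=\frac{1+\mu}q$ are included. The conditions on the coefficients are those of \cite{Li}. Theorem~\ref{thm:sharp} shows that \eqref{eq:range} is optimal, Theorem~\ref{thm:Hinf} gives the $H^\infty$-calculus, and Theorem~\ref{thm:Aq} allows any $A_q$-weight in time. Rough domains and higher regularity are not considered.

The main step is to solve the equation on a half-space, disregarding the boundary conditions, when $f$ need not be integrable up to the boundary. We extend $f$ by a reflection of Hestenes type \cite{Hes} which cancels its normal moments. We then commute the weight with the whole-space solution operator, in the manner of Stein \cite{St}. The boundary conditions are restored by Poisson operators, as in \cite{HL}. For $\gamma\notin p\N-1$ the spatial trace estimate that we need is contained in \cite{DR1}; the proof below needs no such exclusion. Integral compatibility conditions in borderline cases go back to Grisvard \cite{Gr} in the unweighted theory. The $H^\infty$-calculus is transferred from the unweighted result of \cite{DDHPV} by off-diagonal estimates.

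\emph{Outline.} Section~\ref{sec:prelim} contains preliminaries and Section~\ref{sec:main} the statements. Traces are studied in Section~\ref{sec:traces} and the reflection in Section~\ref{sec:reflection}. Section~\ref{sec:proof} proves the maximal regularity theorems and their optimality, and Section~\ref{sec:Hinf} treats the functional calculus. Appendix~\ref{app} provides the multiplier estimates for the boundary coefficients.

\section{Preliminaries}\label{sec:prelim}

Throughout, $X\neq\{0\}$ is a complex Banach space, $p,q\in(1,\infty)$, $D=-i\partial$, and, unless stated otherwise,
\[
\gamma>-1,\qquad\theta:=\frac{1+\gamma}p .
\]
We write $\R^d_+=\{(x',y):y>0\}$ and $\rho=\operatorname{dist}(\cdot,\partial\Om)$, and $\nu$ is the outer unit normal. The temporal weight $v$ belongs to $A_q(\R)$. When working on $J$ we also assume
\begin{equation}\label{eq:sym}
v(-t)\eqsim v(t),\qquad v(T+t)\eqsim v(T-t)\qquad(|t|\le T/2).
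\end{equation}
This holds for $v_\mu$ with $\mu\in(-1,q-1)$, and for the even $2T$-periodic extension of any $A_q$-weight on $J$.

\subsection{Weighted Sobolev Spaces}

Put $E_k:=W^k_p(\Om,w_\gamma;X)$, $Y:=L^p(\partial\Om;X)$ and, for $I\in\{J,\R\}$,
\[
\F(I):=L^q(I,v;E_0),\qquad \U(I):=W^1_q(I,v;E_0)\cap L^q(I,v;E_{2n}).
\]
By \eqref{eq:sym}, even reflection at $0$ and $T$ followed by a cut-off extends $\U(J)$ to $\U(\R)$. Mollifying in time, we see that $C^1(\overline J;E_{2n})$ is dense in $\U(J)$.

\begin{remark}\label{rem:infinity}
Let $\Om$ be an exterior domain. Conjugation with a smooth positive function that equals $1$ near $\partial\Om$ and a power of $|x|$ near infinity only adds bounded lower order coefficients to $\cA$. In proving maximal regularity we may therefore replace $w_\gamma$ by $\min\{\rho,1\}^\gamma$. The result then holds for every weight $\min\{\rho,1\}^\gamma\max\{\rho,1\}^{\gamma'}$ with $\gamma'\in\R$.
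\end{remark}

Fix $\eta\in C^\infty_c((1,2))$ with $\int\eta P=P(0)$ for all polynomials $P$ of degree less than $2n$. Fix $h_0\in(0,1]$ such that $x'-y\nu(x')$, $0\le y\le2h_0$, are normal coordinates. For $h\le h_0$ we define the \emph{averaged trace}
\[
\Gamma_hw(x'):=\int\eta(y)\,w(x'-hy\nu(x'))\,dy,\qquad x'\in\partial\Om.
\]

\begin{lemma}\label{lem:basic}
Let $0\le k\le2n$. The space $C^\infty_c(\overline\Om;X)$ is dense in $E_k$, and:
\begin{enumerate}
\item[(a)] $h^k\norm w_{E_k}\lesssim\norm w_{E_0}+h^{2n}\norm w_{E_{2n}}$ for $0<h\le1$.
\item[(b)] $\norm{1_{\{\rho\le h\}}w}_{E_0}\lesssim(h/\delta)^\theta\norm w_{E_0}+\delta\norm w_{E_1}$ for $0<h\le\delta\le1$.
\item[(c)] $\norm{\Gamma_hw}_Y\lesssim h^{-\theta}\norm w_{E_0}$. If $k>\theta$, then every $w\in E_k$ has a boundary limit $\tr w\in Y$, and $\norm{\tr w-\Gamma_hw}_Y\lesssim h^{k-\theta}\norm w_{E_k}$.
\end{enumerate}
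\end{lemma}

\begin{proof}
By localization we may take $\Om=\R^d_+$. For $\phi\in C_c^\infty(\R^{d-1}\times(1,2))$ let $\Phi_hw(x)=\int\phi(z)w(x+hz)\,dz$. Since $h^{-1}\int_{(z-2h)_+}^{z-h}y^\gamma dy\lesssim z^\gamma$ for $z>h$, Jensen's inequality shows that the $\Phi_h$ are uniformly bounded on $E_0$.

Choose $\phi$ with integral $1$ and vanishing moments of orders $1,\dots,2n$. Then $\Phi_hw\to w$ in $E_k$, which gives the density. Taylor's formula with integral remainder gives
\[
\norm{D^\alpha\Phi_hw}_{E_0}\lesssim h^{-|\alpha|}\norm w_{E_0},\qquad
\norm{D^\alpha(w-\Phi_hw)}_{E_0}\lesssim h^{k-|\alpha|}\norm w_{E_k}\qquad(|\alpha|\le k).
\]
This implies (a). By H\"older's inequality, $\norm{\Phi_\delta w(\cdot,y)}_Y\lesssim\delta^{-\theta}\norm w_{E_0}$ for $y\le\delta$, and (b) follows. The first estimate in (c) is obtained in the same way.

Finally, expand $w$ in $y$ around $2h$ up to order $k-1$. On $(0,2h)$ the remainder is bounded by a constant times the integral in
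\begin{equation}\label{eq:taylor}
\norm{\tr w-\Gamma_hw}_Y\lesssim\int_0^{2h}y^{k-1}\norm{\partial_y^kw(\cdot,y)}_Y\,dy .
\end{equation}
For $k>\theta$ this integral is $\lesssim h^{k-\theta}\norm w_{E_k}$. So the limit $\tr w$ exists by dominated convergence, and \eqref{eq:taylor} holds because $\eta$ reproduces the Taylor polynomial.
\end{proof}

\subsection{Anisotropic Function Spaces}

Let $\partial\Om=\R^{d-1}$. For a function $g$ on $\R\times\R^{d-1}$ we write
\[
|g|(t):=\norm{g(t)}_Y,\qquad\norm g_0:=\norm g_{L^q(\R,v;Y)}.
\]
For a function $u$ on $\R\times\R^d_+$ we define $|u|(t,y)$ likewise. Let $M$ be the Hardy-Littlewood maximal operator in $t$. By the weighted Fefferman-Stein inequality \cite{AJ}, $M$ is bounded on $L^q(\R,v;\ell^p)$ and on $L^q(\R,v;L^p(\R_+,y^\gamma))$.

We call an operator-valued kernel $K$ a \emph{bump at scale $h$} if
\[
\norm{K(t,x')}\lesssim h^{-Q}\big(1+h^{-1}(|t|^{1/2n}+|x'|)\big)^{-Q-1},\qquad Q:=2n+d-1 .
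\]
Young's inequality in $x'$ then gives $|K*g|\lesssim M|g|$.

Fix an even $\chi_0\in C_c^\infty((-\frac32,\frac32))$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $[-1,1]$. Let $S^k=S^k_tS^k_x$ be the Fourier multiplier with symbol $\chi_0(2^{-2nk}\tau)\chi_0(2^{-k}|\xi'|)$. Put $S^{-1}=0$ and $S_k=S^k-S^{k-1}$ for $k\ge0$. For $\sigma>0$ the space $\G^\sigma(\R)$ is defined by the norm
\[
\norm g_\sigma:=\norm{(2^{k\sigma}|S_kg|)_{k\ge0}}_{L^q(\R,v;\ell^p)} .
\]
By \cite[Theorem~2.1]{Li},
\begin{equation}\label{eq:inter}
\G^\sigma(\R)=F^{\sigma/2n}_{q,p}(\R,v;Y)\cap L^q(\R,v;B^\sigma_{p,p}(\partial\Om;X)).
\end{equation}
For curved boundaries we use a finite atlas, and spaces on $J$ are defined by restriction. Smooth cut-offs and smooth changes of the variable $x'$ preserve \eqref{eq:inter}.

Suppose that $g_k$ has Fourier support in $\{|\tau|^{1/2n}+|\xi'|\le C2^k\}$. Then $|S_l\sum_kg_k|\lesssim\sum_{k\ge l-C'}M|g_k|$, and hence
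\begin{equation}\label{eq:series}
\Big\|\sum_kg_k\Big\|_\sigma\lesssim\norm{(2^{k\sigma}|g_k|)_k}_{L^q(\R,v;\ell^p)}.
\end{equation}

We also use the difference norm from \cite[Section~2]{MV}. Let $0<\kappa<1$ and $d_hg(t):=\frac1{2h}\int_{-h}^h\norm{g(t+\tau)-g(t)}_Y\,d\tau$. For any Banach space $Y$,
\begin{equation}\label{eq:diff}
\norm g_{F^\kappa_{q,p}(\R,v;Y)}\eqsim\norm g_0+\norm{\Delta_\kappa g}_{L^q(\R,v)},\qquad
\Delta_\kappa g:=\Big(\int_0^\infty(h^{-\kappa}d_hg)^p\frac{dh}h\Big)^{1/p}.
\end{equation}
Since $h\,d_hg$ increases with $h$, we have $\sup_hh^{-\kappa}d_hg\lesssim\Delta_\kappa g$. By \eqref{eq:diff}, the reflection used for $\U(J)$ is a common extension operator for the two spaces in \eqref{eq:inter} when $\sigma<2n$. So \eqref{eq:inter} also holds on $J$.

\section{The Main Result}\label{sec:main}

\subsection{Assumptions on $(\cA,\cB_1,\dots,\cB_n)$}

Assume \eqref{eq:range}, let $\mu\in(-1,q-1)$, and put
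\[
\sigma_j:=2n\kappa_j=2n-n_j-\theta\in(0,2n),\qquad\kappa_*:=\frac{1+\mu}q.
\]
We consider $\cA=\sum_{|\alpha|\le2n}a_\alpha D^\alpha$ and $\cB_j=\sum_{|\beta|\le n_j}b_{j,\beta}\tr D^\beta$. The subscript $\#$ denotes principal parts, and $\Sigma_\phi=\{z\neq0:|\arg z|<\phi\}$.

\begin{itemize}
\item[(SD)] The $a_\alpha$ belong to $L^\infty(J\times\Om;\cB(X))$. For $|\alpha|=2n$ they are uniformly continuous and, if $\Om$ is unbounded, have limits as $|x|\to\infty$, uniformly in $t$.

\item[(SB)] For every $j$ and $\beta$ there are $s\in[q,\infty)$ and $r\in[p,\infty]$ such that $\sigma_j+n_j-|\beta|>\frac{2n}s+\frac{d-1}r$, $\kappa_*>\frac1s$, and
\[
b_{j,\beta}\in F^{\kappa_j}_{s,p}(J;L^r(\partial\Om;\cB(X)))\cap L^s(J;B^{\sigma_j}_{r,p}(\partial\Om;\cB(X))).
\]
If $\Om=\R^d_+$, the top order coefficients have limits as $|x'|\to\infty$, uniformly in $t$.

\item[(E)$_\phi$] The spectrum of $\cA_\#(x,\xi,t)$ lies in $\Sigma_\phi$ for $t\in\overline J$, $x\in\overline\Om$ and $|\xi|=1$.

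\item[(LS)$_\phi$] Let $t\in\overline J$ and $x\in\partial\Om$, and rotate coordinates so that $-\nu(x)$ is the $y$-direction. For $(\lambda,\xi')\in(\overline\Sigma_{\pi-\phi}\times\R^{d-1})\setminus\{0\}$ and $h\in X^n$, the problem
\[
(\lambda+\cA_\#(x,\xi',D_y,t))w=0\ \ (y>0),\qquad\cB_{j,\#}(x,\xi',D_y,t)w(0)=h_j
\]
has exactly one solution with $w(y)\to0$ as $y\to\infty$.
\end{itemize}
The point $x=\infty$ is included in (E)$_\phi$ if $\Om$ is unbounded, and in (LS)$_\phi$ if $\Om=\R^d_+$. These are the hypotheses of \cite[Section~3.2]{Li}, except that we allow $r=\infty$ and spell out (LS) at infinity. Without a subscript we mean $\phi=\pi/2$. That case is implied by the conditions with $\phi<\pi/2$ assumed in \cite{Li}.

\subsection{Statement of the Main Result}

Let $v=v_\mu$. The space of initial data is
\[
\I:=(E_0,E_{2n})_{1-\kappa_*,q}.
\]
In local coordinates this is the Besov space $B^{2n(1-\kappa_*)}_{p,q}(w_\gamma;X)$ of \cite{Li}, also when $\gamma\ge p-1$; see Proposition~\ref{prop:besov}.

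By Lemma~\ref{lem:basic}(a) and (c), $\norm{\tr D^\beta w}_Y\lesssim\norm w_{E_0}^{1-a}\norm w_{E_{2n}}^a$ when $a=\frac{|\beta|+\theta}{2n}<1$. So $\tr D^\beta$ extends to $\I$ if $|\beta|+\theta<2n(1-\kappa_*)$. Moreover, if $\kappa_j\ge\kappa_*$, then $\kappa_j>1/s$, and thus $b_{j,\beta}\in C(\overline J;L^r)$. For $\kappa_j>\kappa_*$ we may therefore define
\[
\cB_j^{0}u_0:=\sum_{|\beta|\le n_j}b_{j,\beta}(0)\tr D^\beta u_0 .
\]
If $\kappa_j=\kappa_*$, then $\I\hookrightarrow E_{n_j}$, but the traces of order $n_j$ are not available. For $0<t<T_0:=\min\{T,h_0^{2n}\}$ we then define
\[
\cB_j^{[t]}u_0:=\sum_{|\beta|=n_j}b_{j,\beta}(0)\,\Gamma_{t^{1/2n}}D^\beta u_0+\sum_{|\beta|<n_j}b_{j,\beta}(0)\tr D^\beta u_0 .
\]

Let $\D$ be the space of all $(g,u_0)\in\bigoplus_j\G^{\sigma_j}(J)\oplus\I$ such that, for each $j$,
\begin{align}
\tr_{t=0}g_j&=\cB_j^0u_0&&\text{if }\kappa_j>\kappa_*,\label{eq:comp1}\\
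[g_j,u_0]_j:=\Big(\int_0^{T_0}\norm{g_j(t)-\cB_j^{[t]}u_0}_Y^q\,\frac{dt}t\Big)^{1/q}&<\infty&&\text{if }\kappa_j=\kappa_*.\label{eq:comp2}
\end{align}
Its norm is $\sum_j\norm{g_j}_{\G^{\sigma_j}(J)}+\norm{u_0}_\I+\sum_{\kappa_j=\kappa_*}[g_j,u_0]_j$.

\begin{thm}\label{thm:main}
Let $X$ be a UMD space, $p,q\in(1,\infty)$, $\mu\in(-1,q-1)$ and $\gamma\in(-1,(2n-n^*)p-1)$. Assume {\rm(SD)}, {\rm(SB)}, {\rm(E)} and {\rm(LS)}. Then \eqref{eq:P} has a solution $u\in\U(J)$ if and only if $f\in\F(J)$ and $(g,u_0)\in\D$. The solution is unique, and the solution operator is an isomorphism from $\F(J)\oplus\D$ onto $\U(J)$.
\end{thm}

Condition \eqref{eq:comp2} is not automatic. It fails, for instance, if $u_0=0$ and $g_j\neq0$ is smooth and independent of $t$.

For $\gamma\le-1$ all traces of order less than $2n$ vanish on $E_{2n}$, so no boundary data other than $0$ can occur. Beyond the other end of \eqref{eq:range}, even the problem with homogeneous boundary conditions is ill-posed.

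\begin{thm}\label{thm:sharp}
Assume the hypotheses of Theorem~\ref{thm:main} for the exponent $0$, and let $\gamma\ge(2n-n^*)p-1$. Then there are solutions $u_k$ of \eqref{eq:P} in the spatially unweighted class, with data $(f_k,0,0)$, such that $f_k\to0$ in $L^q(J,v_\mu;L^p(\Om,w_\gamma;X))$ while $u_k$ converges in $\mathcal D'(J\times\Om;X)$ to a non-zero limit.
\end{thm}

\begin{thm}\label{thm:Hinf}
Let $X$ be a UMD space and let $\partial\Om$ be compact. Suppose that the coefficients do not depend on $t$ and satisfy {\rm(SD)}, {\rm(E)}$_\phi$ and {\rm(LS)}$_\phi$ with $\phi<\pi/2$. Suppose also that the top order $a_\alpha$ are uniformly H\"older continuous and that $b_{j,\beta}\in C^{2n-n_j}(\partial\Om;\cB(X))$. For $\gamma$ as in \eqref{eq:range}, let $A_\gamma$ be the realization of $\cA$ in $L^p(\Om,w_\gamma;X)$ with domain
\[
\{w\in W^{2n}_p(\Om,w_\gamma;X):\cB_1w=\dots=\cB_nw=0\}.
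\]
Then for each $\phi'\in(\phi,\pi)$ there is a $\lambda_0\ge0$ such that $\lambda_0+A_\gamma$ has a bounded $H^\infty(\Sigma_{\phi'})$-calculus.
\end{thm}

Theorem~\ref{thm:main} will be derived from a version for general temporal weights. In it, the condition $\kappa_*>1/s$ of (SB) is replaced by the reverse H\"older inequality
\begin{equation}\label{eq:RH}
\norm{v^{1/q}}_{L^{\tilde q}(I)}\lesssim|I|^{-1/s}\norm{v^{1/q}}_{L^q(I)}\quad\text{for bounded intervals }I,\qquad\tfrac1{\tilde q}=\tfrac1q-\tfrac1s.
\end{equation}
For $v=v_\mu$ this follows from $\kappa_*>1/s$. Let $\mathcal K$ be the $K$-functional of $(E_0,E_{2n})$, and define the space $\I_v$ and the functional $\mathsf H_\kappa$ by
\[
\norm{u_0}_{\I_v}:=\norm{t^{-1}\mathcal K(t,u_0)}_{L^q(J,v)},\qquad\mathsf H_\kappa(g):=\norm{t^{-\kappa}g}_{L^q(J,v;Y)} .
\]
Spaces like $\I_v$ appear in \cite{CK}. Note that $\I_{v_\mu}=\I$.

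\begin{thm}\label{thm:Aq}
Assume the hypotheses of Theorem~\ref{thm:main}, now with a weight $v\in A_q(\R)$ satisfying \eqref{eq:sym} and with \eqref{eq:RH} in {\rm(SB)}. Then \eqref{eq:P} has a solution $u\in\U(J)$ if and only if $f\in\F(J)$, $u_0\in\I_v$, $g_j\in\G^{\sigma_j}(J)$ and
\[
\mathsf H_{\kappa_j}(g_j-\cB_jU)<\infty,\qquad j=1,\dots,n,
\]
for some, equivalently every, $U\in\U(J)$ with $U(0)=u_0$. The solution is unique. If $\norm U_{\U(J)}\lesssim\norm{u_0}_{\I_v}$, then
\[
\norm u_{\U(J)}\eqsim\norm f_{\F(J)}+\norm{u_0}_{\I_v}+\sum_j\big(\norm{g_j}_{\G^{\sigma_j}(J)}+\mathsf H_{\kappa_j}(g_j-\cB_jU)\big).
\]
\end{thm}

\begin{ex}
For $\partial_t+(-\Delta)^n$ with Dirichlet boundary conditions, the optimal range is $-1<\gamma<(n+1)p-1$. For $n=1$ it includes $\gamma=p-1$. If $n=1$ and $2-\frac2q(1+\mu)=\frac1p(1+\gamma)$, the compatibility condition reads
\[
\int_0^{T_0}\norm{g(t)-\Gamma_{\sqrt t}\,u_0}^q_{L^p(\partial\Om)}\frac{dt}t<\infty .
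\]
\end{ex}

\section{Trace Theory}\label{sec:traces}

In this section $X$ is an arbitrary Banach space.

\subsection{Spatial Traces}

\begin{prop}\label{prop:trace}
If $\sigma:=2n-|\beta|-\theta>0$, then $\tr D^\beta:\U(\R)\to\G^\sigma(\R)$ is bounded.
\end{prop}

\begin{proof}
We may take $\Om=\R^d_+$. Write $\beta=(\beta',l)$ and
\[
\Theta:=M\Big(|\partial_tu|+\sum_{|\alpha|\le2n}|D^\alpha u|\Big),\qquad\text{so that}\qquad\norm\Theta_{L^q(\R,v;L^p(\R_+,y^\gamma))}\lesssim\norm u_{\U(\R)} .
\]
The operator $D_{x'}^{\beta'}S_k(1+\partial_t+(-\Delta_{x'})^n)^{-1}$ is convolution with $2^{k(|\beta'|-2n)}$ times a bump. Hence
\[
|D_{x'}^{\beta'}S_ku|\lesssim2^{k(|\beta'|-2n)}\Theta,\qquad|\partial_y^{2n}D_{x'}^{\beta'}S_ku|\lesssim2^{k|\beta'|}\Theta .
\]
Apply \eqref{eq:taylor} to $D^\beta S_ku(t)$, with $h=2^{-k}$ and with $2n-l$ derivatives. In the term $\Gamma_hD^\beta S_ku$, move $\partial_y^l$ onto $\eta$. This gives
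\[
|S_k\tr D^\beta u|(t)\lesssim2^{k|\beta'|}\int_0^{2^{1-k}}y^{2n-1-l}\Theta(t,y)\,dy .
\]
Let $\Theta_i(t)$ be the norm of $\Theta(t,\cdot)$ in $L^p((2^{-i},2^{1-i}),y^\gamma)$. By H\"older's inequality,
\[
2^{k\sigma}|S_k\tr D^\beta u|(t)\lesssim\sum_{i\ge k}2^{-(i-k)(2n-l-\theta)}\Theta_i(t).
\]
Since $2n-l-\theta>0$, Young's inequality on $\ell^p$ completes the proof.
\end{proof}

\subsection{Temporal Traces}

\begin{lemma}\label{lem:initial}
The map $U\mapsto U(0)$ is bounded from $\U(J)$ to $\I_v$. Every $u_0\in\I_v$ equals $U(0)$ for some $U$ with $\norm U_{\U(J)}\lesssim\norm{u_0}_{\I_v}$.
\end{lemma}

\begin{proof}
Comparing $U(0)$ with $t^{-1}\int_0^tU$, we get
\[
t^{-1}\mathcal K(t,U(0))\lesssim M\big(1_J(\norm{U'}_{E_0}+\norm U_{E_{2n}})\big)(t).
\]
Conversely, let $t_k=2^{-k}T$ and choose $w_k$ with $\norm{u_0-w_k}_{E_0}+t_k\norm{w_k}_{E_{2n}}\le2\mathcal K(t_k,u_0)$. The piecewise linear function with $U(t_k)=w_k$ satisfies $\norm{U'(t)}_{E_0}+\norm{U(t)}_{E_{2n}}\lesssim t^{-1}\mathcal K(t,u_0)$. As $L^q(J,v)\subset L^1(J)$ and $\mathcal K$ is monotone, $\mathcal K(t_k,u_0)\to0$. Thus $U(0)=u_0$.
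\end{proof}

Let ${}_0\U$ and ${}_0\G^\sigma$ consist of the restrictions to $J$ of those elements of $\U(\R)$ and $\G^\sigma(\R)$ that vanish for $t<0$, with the quotient norms. Then ${}_0\U=\{u\in\U(J):u(0)=0\}$.

\begin{lemma}\label{lem:zero}
Let $0<\kappa<1$. A function $g\in\G^{2n\kappa}(J)$ belongs to ${}_0\G^{2n\kappa}$ if and only if $\mathsf H_\kappa(g)<\infty$. Moreover, $\norm g_{{}_0\G^{2n\kappa}}\eqsim\norm g_{\G^{2n\kappa}(J)}+\mathsf H_\kappa(g)$.
\end{lemma}

\begin{proof}
If $g\in\G^{2n\kappa}(\R)$ vanishes for $t<0$, then $|g|(t)\le4d_{2t}g(t)$ for $t>0$. So $\mathsf H_\kappa(g)\lesssim\norm g_{2n\kappa}$ by \eqref{eq:diff}.

Conversely, let $g\in\G^{2n\kappa}(\R)$ and $g_+=1_{\R_+}g$. For $t>0$ we have $d_hg_+(t)\le d_hg(t)+1_{\{h>t\}}|g|(t)$, and therefore $\Delta_\kappa g_+(t)\lesssim\Delta_\kappa g(t)+t^{-\kappa}|g|(t)$. For $t<0$, Minkowski's inequality gives
\[
\Delta_\kappa g_+(t)\lesssim\int_0^\infty\frac{|g|(\tau)}{(\tau+|t|)^{1+\kappa}}\,d\tau\le\int_0^\infty\frac{\tau^{-\kappa}|g|(\tau)}{\tau-t}\,d\tau .
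\]
The Hilbert transform is bounded on $L^q(\R,v)$. So \eqref{eq:inter} and \eqref{eq:diff} yield $\norm{g_+}_{2n\kappa}\lesssim\norm g_{2n\kappa}+\mathsf H_\kappa(g)$.
\end{proof}

For power weights we need the following form of Hardy's inequality. We abbreviate $L^q_\mu=L^q(\R_+,v_\mu)$.

\begin{lemma}\label{lem:hardy}
Let $Z$ be a Banach space, $\kappa>0$ and $g\in L^q_\mu(Z)$. Put
\[
\osc g(t):=\frac1{t}\int_0^{4t}\norm{g(\tau)-g(t)}\,d\tau,
\]
and assume that $[g]:=\norm{t^{-\kappa}\osc g}_{L^q_\mu}$ is finite.
\begin{enumerate}
\item[(a)] If $\kappa<\kappa_*$, then $\norm{t^{-\kappa}g}_{L^q_\mu(Z)}\lesssim[g]$.
\item[(b)] If $\kappa>\kappa_*$, then the limit $g(0):=\lim_{t\to0}t^{-1}\int_t^{2t}g$ exists, and $\norm{t^{-\kappa}(g-g(0))}_{L^q_\mu(Z)}\lesssim[g]$.
\end{enumerate}
For $\kappa<1$ we have $[g]\lesssim\norm g_{F^\kappa_{q,p}(\R,v_\mu;Z)}$.
\end{lemma}

\begin{proof}
Let $m(t)=t^{-1}\int_t^{2t}g$. Then $\norm{m(t)-g(t)}+\norm{m(2t)-m(t)}\lesssim\osc g(t)$, and
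\[
\norm{t^{-\kappa}\osc g(2^it)}_{L^q_\mu}=2^{i(\kappa-\kappa_*)}[g],\qquad i\in\Z .
\]
For (a), note that $m(t)\to0$ as $t\to\infty$, and sum the differences $m(2^{i+1}t)-m(2^it)$ over $i\ge0$. For (b), note that
\[
\norm{m(t')-m(t)}\lesssim t^{-1}\int_t^{2t}\osc g\lesssim t^{\kappa-\kappa_*}[g]\qquad(t\le t'\le2t).
\]
So the limit exists, and we sum the differences over $i<0$. The last claim follows from $\osc g(t)\lesssim d_{3t}g(t)$ and \eqref{eq:diff}.
\end{proof}

In case (b), $g(0)$ is the usual trace $\tr_{t=0}g$.

\section{A Reflection with Vanishing Moments}\label{sec:reflection}

In this section $\Om=\R^d_+$ and $0<\theta<2n$. Let $c_1,\dots,c_{4n}$ solve the Vandermonde system
\[
\sum_ic_i(-i)^l=1,\qquad-2n\le l\le2n-1 .
\]
Extend a function $f$ on $\R^d_+$ by $\Ext f(x',y)=\sum_ic_if(x',-iy)$ for $y<0$. The equations with $l\ge0$ make $\Ext$ preserve smoothness. Those with $l<0$ cancel moments. Indeed, in the normal variable,
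\begin{equation}\label{eq:adjoint}
\int_\R\phi\,\Ext f=\int_0^\infty\Big[\phi(z)+\sum_i\frac{c_i}i\phi\Big(-\frac zi\Big)\Big]f(z)\,dz .
\end{equation}
The bracket vanishes for polynomials $\phi$ of degree less than $2n$. Its norm is therefore $\lesssim z^{2n}\sup_{|\zeta|\le z}\norm{\phi^{(2n)}(\zeta)}$.

Let $X$ be a UMD space and let $\cA=\cA_\#$ have constant coefficients satisfying (E). The realization of $\cA$ in $L^p(\R^d;X)$ has domain $W^{2n}_p(\R^d;X)$ and is $\mathcal R$-sectorial of angle less than $\pi/2$; see \cite[Section~5]{DHP1}. By the operator-valued Mikhlin theorem with $A_q$-weights \cite{FHL},
\begin{equation}\label{eq:whole}
\partial_t+1+\cA:W^1_q(\R,v;L^p(\R^d;X))\cap L^q(\R,v;W^{2n}_p(\R^d;X))\to L^q(\R,v;L^p(\R^d;X))
\end{equation}
is an isomorphism. Its inverse is convolution with $G(t,\cdot)=1_{\{t>0\}}e^{-t}\mathscr F^{-1}e^{-t\cA(\cdot)}$. In particular it is \emph{causal}: if the data vanish for $t<t_0$, then so does the solution.

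\begin{prop}\label{prop:particular}
The map $\mathcal Qf:=(G*\Ext f)|_{\R\times\R^d_+}$, defined for $f\in C_c^\infty(\R\times\R^d_+;X)$, extends to a bounded causal operator $\mathcal Q:\F(\R)\to\U(\R)$ with $(\partial_t+1+\cA)\mathcal Qf=f$.
\end{prop}

\begin{proof}
By density and the equation, it suffices to bound $D^\alpha\mathcal Qf$ in $\F(\R)$ for $|\alpha|\le2n$. Put $K=D^\alpha G$. By (E), $e^{-\cA(\xi)}$ is a $\cB(X)$-valued Schwartz function. Scaling gives
\[
\norm{\partial_y^lK(t,x)}\lesssim(|t|^{1/2n}+|x|)^{-d-2n-l},\qquad l\ge0 .
\]
So for $y\ne0$ the kernel $\partial_y^lK(\cdot,\cdot,y)$ is $|y|^{-1-l}$ times a bump at scale $|y|$.

By \eqref{eq:adjoint}, $D^\alpha\mathcal Q$ has the kernel
\[
K^\sharp(y,z)=K(\cdot,\cdot,y-z)+\sum_i\frac{c_i}iK(\cdot,\cdot,y+z/i),\qquad y,z>0,
\]
which acts by convolution in $(t,x')$. The singular integral is the limit of its truncations to $t>\varepsilon$. The kernel bounds and the cancellation in \eqref{eq:adjoint} give
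\[
|K^\sharp(y,z)*g|\lesssim M|g|\cdot\begin{cases}z^{2n}y^{-2n-1},&z\le y/2,\\|y-z|^{-1},&z>y/2.\end{cases}
\]
Put $a=\gamma/p$ and $f_1=y^af$. Then
\[
y^aD^\alpha\mathcal Qf=D^\alpha\mathcal Qf_1+\int_0^\infty\big((y/z)^a-1\big)K^\sharp(y,z)*f_1(\cdot,\cdot,z)\,dz .
\]
By \eqref{eq:whole}, the norm of the first term in $L^q(\R,v;L^p(\R^d_+;X))$ is $\lesssim\norm f_{\F(\R)}$.

The second term is dominated by $\int_0^\infty k(y,z)M|f_1|(t,z)\,dz$, where $k$ is homogeneous of degree $-1$ and
\[
k(1,z)\lesssim\begin{cases}z^{2n}(1+z^{-a}),&z\le1/2,\\1,&1/2<z<2,\\z^{-1}(1+z^{-a}),&z\ge2.\end{cases}
\]
Since $a+1/p=\theta\in(0,2n)$, we have $\int_0^\infty k(1,z)z^{-1/p}dz<\infty$. So $k$ defines a bounded operator on $L^p(\R_+)$, and the Fefferman-Stein inequality finishes the estimate. Causality holds for test functions and passes to the limit.
\end{proof}

The same reflection identifies the space of initial data, for any Banach space $X$.

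\begin{prop}\label{prop:besov}
For $0<\sigma<2n$ we have $(E_0,E_{2n})_{\sigma/2n,q}=B^\sigma_{p,q}(\R^d_+,w_\gamma;X)$, the space of restrictions of $B^\sigma_{p,q}(\R^d,|y|^\gamma;X)$.
\end{prop}

\begin{proof}
The Littlewood-Paley pieces $f_k$ of a distribution on $\R^d$ satisfy $\norm{f_k}_{E_{l}}\lesssim2^{lk}\norm{f_k}_{L^p(\R^d,|y|^\gamma;X)}$, by Bernstein's inequality for $A_\infty$-weights. The $J$-method gives the inclusion ``$\supset$''.

For the converse, let $\phi\in\mathcal S(\R^d)$, $\phi_h=h^{-d}\phi(\cdot/h)$ and $f\in C_c^\infty(\overline{\R^d_+};X)$. We claim that
\begin{equation}\label{eq:means}
\norm{\phi_h*\Ext f}_{L^p(\R^d,|y|^\gamma;X)}\lesssim\norm f_{E_0}\qquad(h>0).
\end{equation}
By scaling we may take $h=1$. Use Young's inequality in $x'$ and \eqref{eq:adjoint}, and let $L$ be large. For $z\le1$ the resulting kernel is $\lesssim z^{2n}(1+|y|)^{-L}$, and H\"older's inequality applies. For $z\ge1$ it is bounded by a finite sum of terms $(1+|y-\lambda z|)^{-L}$ with $\lambda\neq0$. Here Jensen's inequality applies, because $\int_\R(1+|y-\lambda z|)^{-L}|y|^\gamma dy\lesssim z^\gamma$. This proves \eqref{eq:means}.

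For $|\alpha|\le2n$, the derivative $D^\alpha\Ext f$ is the reflection of $D^\alpha f$ with coefficients $c_i(-i)^{\alpha_d}$. These cancel the same moments, so \eqref{eq:means} holds for the derivatives too. By density, $\Ext$ extends to an extension operator from $E_0$ to $B^0_{p,\infty}(\R^d,|y|^\gamma;X)$ that maps $E_{2n}$ into $B^{2n}_{p,\infty}(\R^d,|y|^\gamma;X)$. Thus the $k$-th Littlewood-Paley piece of $\Ext f$ has norm $\lesssim\mathcal K(2^{-2nk},f)$, which gives ``$\subset$''.
\end{proof}

\section{Proof of the Main Result}\label{sec:proof}

In Sections~\ref{ss:ode} and~\ref{ss:model} we take $\Om=\R^d_+$ and homogeneous operators with constant coefficients satisfying (E) and (LS).

\subsection{The Elliptic Model Problem}\label{ss:ode}

We recall the reduction to first order from \cite[Section~6]{DHP1}. Let $z=(\lambda,\xi')\neq0$ with $\operatorname{Re}\lambda\ge0$, and put $\varrho(z)=|\lambda|^{1/2n}+|\xi'|$. In terms of $V=(\partial_y^lw)_{l<2n}$, the problem in (LS) becomes
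\[
V'=\Lambda(z)V,\qquad B(z)V(0)=h,
\]
where $\Lambda$ and $B$ are polynomials in $z$. By (E), the spectrum of $\Lambda(z)$ misses $i\R$. Let $P(z)$ be the Riesz projection for the left half-plane. The decaying solutions are those with $V(0)\in\operatorname{ran}P(z)$. So (LS) says that $B(z):\operatorname{ran}P(z)\to X^n$ has an inverse $N(z)$.

Near any $z_0$ we have $N(z)=P(z)N(z_0)[B(z)P(z)N(z_0)]^{-1}$, so $N$ extends holomorphically to a complex neighbourhood. Let $k_j(z,y)\in\cB(X)$ be the entry in the first row and $j$-th column of $e^{y\Lambda(z)}N(z)$. By uniqueness,
\[
k_j(R^{2n}\lambda,R\xi',y)=R^{-n_j}k_j(\lambda,\xi',Ry),\qquad R>0.
\]
Since $\{\varrho=1\}$ is compact, Cauchy's estimates give a $c>0$ such that
\begin{equation}\label{eq:symbol}
\norm{\partial_\lambda^a\partial_{\xi'}^{\alpha'}\partial_y^lk_j(z,y)}\lesssim\varrho(z)^{l-n_j-2na-|\alpha'|}e^{-c\varrho(z)y}.
\end{equation}

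\subsection{The Parabolic Model Problem}\label{ss:model}

\begin{prop}\label{prop:model}
Let $X$ be a UMD space and assume \eqref{eq:range}. Then
\[
(\partial_t+1+\cA,\cB_1,\dots,\cB_n):\U(\R)\to\F(\R)\oplus\bigoplus_j\G^{\sigma_j}(\R)
\]
is an isomorphism with causal inverse. The norms depend on $v$ only through an upper bound for $[v]_{A_q}$.
\end{prop}

\begin{proof}
Boundedness follows from Proposition~\ref{prop:trace}. For a symbol $m(z)$ we write $m(D)$ for the multiplier in $(t,x')$ with symbol $m(1+i\tau,\xi')$.

\emph{Existence.} Put $\mathcal P_jg(\cdot,\cdot,y)=k_j(D,y)g$. On the support of the symbol of $S_k$ we have $\varrho(1+i\tau,\xi')\eqsim2^k$. So \eqref{eq:symbol} gives, after decreasing $c$,
\[
|\partial_t^aD^\alpha\mathcal P_jS_kg|(t,y)\lesssim2^{k(2n-n_j)}e^{-c2^ky}M|S_kg|(t),\qquad2na+|\alpha|\le2n .
\]
Since $\theta>0$, the sequence $(2^{i\theta}e^{-c2^i})_{i\in\Z}$ is summable. Splitting $\R_+$ dyadically and using Young's inequality, we get
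\[
\Big\|\sum_ke^{-c2^ky}a_k\Big\|_{L^p(\R_+,y^\gamma)}\lesssim\norm{(2^{-k\theta}a_k)_k}_{\ell^p}.
\]
Hence $\mathcal P_jg=\sum_k\mathcal P_jS_kg$ converges in $\U(\R)$, with norm $\lesssim\norm g_{\sigma_j}$. Termwise we obtain $(\partial_t+1+\cA)\mathcal P_jg=0$ and $\cB_i\mathcal P_jg=\delta_{ij}g$.

For $y>0$ the symbol $k_j(1+i\tau,\xi',y)$ is a Schwartz function, and $k_j$ is bounded and holomorphic in $\operatorname{Re}\lambda\ge1$. By the Paley-Wiener theorem its kernel is supported in $t\ge0$. Therefore
\[
u=\mathcal Qf+\sum_j\mathcal P_j(g_j-\cB_j\mathcal Qf)
\]
defines a bounded causal right inverse.

\emph{Uniqueness.} Let $u\in\U(\R)$ have zero data, and let $\chi\in C_c^\infty(\R\times\R^{d-1})$. Let $Z$ be the space of those functions in $L^1(\R,(1+|t|)^{-1};Y^{2n})$ whose Fourier support lies in $\operatorname{supp}\chi$. Smooth operator-valued symbols act boundedly on $Z$. Their norm is controlled by finitely many derivatives on a fixed neighbourhood of $\operatorname{supp}\chi$.

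Put $W(y)=\mathscr F^{-1}\chi\mathscr F(\partial_y^lu(\cdot,\cdot,y))_{l<2n}$. Since $L^q(\R,v)\subset L^1(\R,(1+|t|)^{-1})$, the function $W$ is locally integrable on $(0,\infty)$ with values in $Z$, and $\int_a^{a+1}\norm{W}_Z\,dy$ grows at most polynomially in $a$. It solves $W'=\Lambda(D)W$. So $W(y)=e^{y\Lambda(D)}W(0)$ for some $W(0)\in Z$, and the boundary conditions give $B(D)W(0)=0$. Now
\[
(1-P)(D)W(0)=\big(e^{-y\Lambda}(1-P)\big)(D)W(y),
\]
and the multiplier on the right decays exponentially in $y$. Hence $(1-P)(D)W(0)=0$, and $W(0)=N(D)B(D)W(0)=0$. As $\chi$ was arbitrary, $u=0$.
\end{proof}

\subsection{Localization}

We use a large parameter, as in \cite{AV}. For $\omega=2^{k_0}$ with $k_0\in\N$, put
\[
\norm u_{\U,\omega}:=\norm{\partial_tu}_\F+\sum_{|\alpha|\le2n}\omega^{2n-|\alpha|}\norm{D^\alpha u}_\F,\qquad\norm g_{\sigma,\omega}:=\norm g_\sigma+\omega^\sigma\norm g_0 .
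\]
Splitting the Littlewood-Paley sum at $k_0$ shows that, uniformly in $\omega$,
\begin{gather}
\norm g_{\sigma,\omega}\eqsim\omega^\sigma\norm{S^{k_0}g}_0+\norm{(2^{k\sigma}|S_kg|)_{k>k_0}}_{L^q(\R,v;\ell^p)},\label{eq:scale}\\
\norm g_{\sigma',\omega}\lesssim\omega^{\sigma'-\sigma}\norm g_{\sigma,\omega}\qquad(0<\sigma'\le\sigma).\label{eq:gain}
\end{gather}
The dilation $(t,x)\mapsto(\omega^{2n}t,\omega x)$ preserves $[v]_{A_q}$. By \eqref{eq:scale}, it turns Propositions~\ref{prop:trace} and~\ref{prop:model} and the isomorphism \eqref{eq:whole} into the same statements for $\partial_t+\omega^{2n}+\cA$, with bounds in the $\omega$-norms that are uniform in $\omega$. By causality, the model operators then induce isomorphisms between the quotient spaces ${}_0\U$ and $\F(J)\oplus\bigoplus_j{}_0\G^{\sigma_j}$, again with uniform bounds.

\begin{prop}\label{prop:zero}
Under the hypotheses of Theorem~\ref{thm:Aq}, each $\cB_j:\U(J)\to\G^{\sigma_j}(J)$ is bounded, and
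\[
(\partial_t+\cA,\cB_1,\dots,\cB_n):{}_0\U\to\F(J)\oplus\bigoplus_j{}_0\G^{\sigma_j}
\]
is an isomorphism.
\end{prop}

\begin{proof}
We extend the coefficients in time by reflection and cut-off. Boundedness follows from Proposition~\ref{prop:trace} and Lemma~\ref{lem:mult}. After conjugation with $e^{\omega^{2n}t}$, it suffices to invert $L=(\partial_t+\omega^{2n}+\cA,\cB_1,\dots,\cB_n)$ for one $\omega$. All operator norms below refer to the $\omega$-norms.

\emph{Lower order terms have norm $o(1)$ as $\omega\to\infty$.} For $a_\alpha D^\alpha$ with $|\alpha|<2n$ this is clear. For $b_{j,\beta}\tr D^\beta$ with $|\beta|<n_j$, (SB) lets us apply Lemma~\ref{lem:mult}(a) with some $a<n_j-|\beta|$. Then \eqref{eq:gain} and Proposition~\ref{prop:trace} give the bound $C\omega^{a-n_j+|\beta|}$. The same reasoning applies to the commutator of $L$ with a smooth cut-off in $(t,x)$. It also applies to the lower order terms created by a smooth change of coordinates. Indeed, the boundary coefficients of all these terms are products of some $b_{j,\beta}$ with smooth functions.

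\emph{Local operators.} Add the point $\infty$ to $\overline\Om$ if $\Om$ is unbounded, and let $\mathsf p=(t_0,x_0)\in\overline J\times\overline\Om$. If $x_0\in\partial\Om$, we flatten the boundary by a chart whose differential at $x_0$ is a rotation. In this chart $\rho\eqsim y$. If $\Om=\R^d_+$ and $x_0=\infty$, we keep the half-space. In the remaining cases we use the model on $\R^d$, where by Remark~\ref{rem:infinity} the weight may be taken equal to $1$.

Let $L^{\mathsf p}$ be the model operator obtained by freezing the top order coefficients at $\mathsf p$. Its inverse is bounded uniformly in $\omega$. Let $0\le\psi\le1$ be a smooth cut-off that equals $1$ near $\mathsf p$ and is supported where the top order coefficients are $\varepsilon$-close to their values at $\mathsf p$. By Lemma~\ref{lem:mult}(b) and the previous step,
\[
\limsup_{\omega\to\infty}\norm{\psi(L-L^{\mathsf p})}\le C_{\mathsf p}\,\varepsilon,
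\]
with $C_{\mathsf p}$ independent of $\psi$. (If $x_0=\infty$ and $r<\infty$, the frozen boundary coefficient is $0$, so the lemma applies in this case too.) For small $\varepsilon$ and all large $\omega$, the operator $\widetilde L^{\mathsf p}=L^{\mathsf p}+\psi(L-L^{\mathsf p})$ thus has a uniformly bounded inverse. It coincides with $L$ near $\mathsf p$.

\emph{Patching.} By compactness, finitely many of these neighbourhoods cover $\overline J\times\overline\Om$. Let $\widetilde L_i$ be the corresponding operators. Choose subordinate smooth functions $\varphi_i$, with bounded derivatives, such that $\sum_i\varphi_i^2=1$. Put $R=\sum_i\varphi_i\widetilde L_i^{-1}\varphi_i$, with the charts understood. Then
\[
LR=1+\sum_i[L,\varphi_i]\widetilde L_i^{-1}\varphi_i,\qquad RL=1-\sum_i\varphi_i\widetilde L_i^{-1}[L,\varphi_i].
\]
Both sums have norm $o(1)$, so $L$ is invertible for large $\omega$.
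\end{proof}

\subsection{Proof of Theorems~\ref{thm:Aq} and~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:Aq}]
By Lemma~\ref{lem:initial}, $\I_v$ is the space of initial values of $\U(J)$. Let $U\in\U(J)$ satisfy $U(0)=u_0$. A function $u\in\U(J)$ solves \eqref{eq:P} if and only if $u-U$ lies in ${}_0\U$ and has the data $f-(\partial_t+\cA)U$ and $g_j-\cB_jU$. All assertions now follow from Proposition~\ref{prop:zero} and Lemma~\ref{lem:zero}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $U$ as in Lemma~\ref{lem:initial} and extend it to $\R$. In view of Theorem~\ref{thm:Aq}, we have to evaluate $\mathsf H_{\kappa_j}(g_j-\cB_jU)$, where $g_j-\cB_jU\in\G^{\sigma_j}(J)$.

\emph{The case $\kappa_j<\kappa_*$.} By Lemma~\ref{lem:hardy}(a), $\mathsf H_{\kappa_j}$ is bounded by the norm of $\G^{\sigma_j}(J)$. So there is no condition.

\emph{The case $\kappa_j>\kappa_*$.} Now $t^{-\kappa_j}\notin L^q(J,v_\mu)$. By Lemma~\ref{lem:hardy}(b), $\mathsf H_{\kappa_j}(g_j-\cB_jU)$ is finite if and only if $\tr_{t=0}(g_j-\cB_jU)=0$, and it is then bounded by the norm in $\G^{\sigma_j}(J)$. It remains to check that
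\begin{equation}\label{eq:commute}
\tr_{t=0}\cB_jU=\cB_j^0U(0).
\end{equation}
Both sides depend continuously on $U\in\U(J)$ with respect to local convergence in measure on $\partial\Om$. So we may take $U\in C^1(\overline J;E_{2n})$. Then $\cB_jU(t)\to\cB_j^0U(0)$ locally in measure as $t\to0$. On the other hand, Lemma~\ref{lem:hardy}(b) shows that $\cB_jU(t)\to\tr_{t=0}\cB_jU$ in $Y$ along a sequence $t\to0$. This proves \eqref{eq:commute}.

\emph{The case $\kappa_j=\kappa_*$.} Now $t^{\mu-\kappa_jq}=t^{-1}$. It suffices to prove that
\begin{equation}\label{eq:critical}
\norm{t^{-\kappa_j}(\cB_jU(t)-\cB_j^{[t]}u_0)}_{L^q((0,T_0),v_\mu;Y)}\lesssim\norm U_{\U(\R)} .
\end{equation}
We treat each coefficient $b=b_{j,\beta}$ separately.

Let $|\beta|<n_j$. By Proposition~\ref{prop:trace}, $\tr D^\beta U\in\G^{\sigma_j+n_j-|\beta|}(\R)$. Take $\mu'<\mu$ so close to $\mu$ that $\frac{1+\mu'}q>\frac1s$ and that Lemma~\ref{lem:mult}(c), followed by Lemma~\ref{lem:mult}(a) for $v_{\mu'}$, applies. This is possible since the inequalities in (SB) are strict. It follows that $U\mapsto b\tr D^\beta U$ is bounded into the space $\G^{\sigma_j}$ with weight $v_{\mu'}$. For this weight we have $\kappa_j>\frac{1+\mu'}q$. The proof of \eqref{eq:commute} shows that the trace of $b\tr D^\beta U$ at $t=0$ is $b(0)\tr D^\beta u_0$. Since $v_\mu\lesssim v_{\mu'}$ on $J$, Lemma~\ref{lem:hardy}(b) for $v_{\mu'}$ gives the required estimate.

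Let $|\beta|=n_j$ and $h=t^{1/2n}$. We write $b(t)\tr D^\beta U(t)-b(0)\Gamma_hD^\beta u_0$ as
\[
(b(t)-b(0))\tr D^\beta U(t)+b(0)(\tr-\Gamma_h)D^\beta U(t)+b(0)\Gamma_hD^\beta(U(t)-u_0).
\]
By Lemma~\ref{lem:mult}(b), $b$ is bounded and $\norm{b(t)-b(0)}_\infty\lesssim t^\varepsilon$ for some $\varepsilon\in(0,\kappa_j)$. So the first term is controlled by Lemma~\ref{lem:hardy}(a) with exponent $\kappa_j-\varepsilon$. By Lemma~\ref{lem:basic}(c), the second term has norm $\lesssim t^{\kappa_j}\norm{U(t)}_{E_{2n}}$, and the third has norm
\[
\lesssim t^{\kappa_j}\,t^{-\kappa}\norm{U(t)-u_0}_{E_{n_j}},\qquad\kappa:=1-\tfrac{n_j}{2n}>\kappa_* .
\]
Regard $U$ as an $E_{n_j}$-valued function. Lemma~\ref{lem:basic}(a) with $h=t^{1/2n}$ gives, for $t\le1$,
\[
\osc U(t)\lesssim t^\kappa M\big(\norm{U'}_{E_0}+\norm U_{E_{2n}}\big)(t),
\]
and for $t\ge1$ this estimate is trivial. So Lemma~\ref{lem:hardy}(b) controls the third term. This proves \eqref{eq:critical} and the theorem.
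\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

We now have $\theta\ge2n-n^*$. Let $\chi$ be smooth, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For $\phi\in C_c^\infty(J\times\partial\Om;X)$ and large $k$ we define, in normal coordinates,
\[
z_k(t,x',y):=\phi(t,x')\,y^{n^*}\frac1k\sum_{i=k+1}^{2k}\chi(2^iy).
\]
For $l\le2n$ the function $\partial_y^l(y^{n^*}\chi(2^iy))$ has norm $\lesssim2^{i(l-n^*-\theta)}\le2^{i(l-2n)}$ in $L^p(\R_+,y^\gamma)$. For $l=2n$ it is supported in $[2^{-i},2^{1-i}]$, because $n^*<2n$. Therefore
\[
\norm{z_k}_{\U(J)}\lesssim k^{1/p-1}\to0\qquad\text{for the weight }w_\gamma .
\]
The boundary values $g_j=\cB_jz_k$ do not depend on $k$. If $n_j=n^*$, then $g_j$ is a non-zero multiple of $\cB_{j,\#}(x',\nu(x'),t)\phi$. By (LS) with $\xi'=0$, the operator $\cB_{j,\#}(x',\nu(x'),t)$ is surjective. So we can choose $\phi$ with $g\neq0$.

The pair $(g,0)$ is the initial-boundary data of $z_k$. Hence Theorem~\ref{thm:main} with exponent $0$ provides a solution $u$ with data $(0,g,0)$, and $u\neq0$. The functions $u_k=u-z_k$ and $f_k=-(\partial_t+\cA)z_k$ have the stated properties. \qed

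\section{The $H^\infty$-calculus}\label{sec:Hinf}

\begin{proof}[Proof of Theorem~\ref{thm:Hinf}]
For $\gamma=0$ the assertion is the main result of Denk, Dore, Hieber, Pr\"uss \& Venni \cite{DDHPV}. Fix $\gamma$, and fix $\varepsilon>0$ such that $\gamma\pm\varepsilon$ satisfy \eqref{eq:range}. Condition (SB) holds for all these exponents, with $r$ and $s$ large.

\emph{Step 1: resolvent estimates.} Theorem~\ref{thm:main} applies to $e^{\pm i(\pi/2-\phi)}\cA$. Its estimate for $u(t)=tw$ shows that $A_\gamma$ is closed. A closed, densely defined operator with maximal $L^q$-regularity on a finite interval is the negative generator of an analytic semigroup \cite{Do}. We apply this to both rotated operators and use Lemma~\ref{lem:basic}(a). For large $\lambda_0$, the operators $R(\lambda)=(\lambda+\lambda_0+A_\gamma)^{-1}$ then satisfy
\begin{equation}\label{eq:res}
\norm{R(\lambda)}_{E_0\to E_k}\lesssim\varrho^{k-2n},\qquad\varrho:=(1+|\lambda|)^{1/2n},\quad\lambda\in\overline\Sigma_{\pi-\phi},\quad0\le k\le2n .
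\end{equation}
We choose one $\lambda_0$ for the exponents $0$, $\gamma$ and $\gamma\pm\varepsilon$. By Remark~\ref{rem:infinity}, we may include the pointwise minimum of the four weights. By uniqueness for that weight, the resolvents are consistent.

\emph{Step 2: off-diagonal estimates.} For $l\in\Z$ let $\pi_l$ be multiplication by the indicator function of $\{2^{-l-1}<\rho\le2^{-l}\}$. Let $|l-l'|\ge2$ and $h=2^{-\min\{l,l'\}}$. We claim that, for some $\delta>0$,
\begin{equation}\label{eq:off}
\norm{\pi_lR(\lambda)\pi_{l'}}_{E_0\to E_0}\lesssim\varrho^{-2n}\min\{(\varrho h)^\delta,(\varrho h)^{-1}\}.
\end{equation}
For $\varrho h\le1$ this follows from \eqref{eq:res} and Lemma~\ref{lem:basic}(b), with the parameter there equal to $(h/\varrho)^{1/2}$.

For $\varrho h\ge1$, take a smooth $\zeta$ with $\zeta=1$ on $\{\rho\le h/4\}$, $\zeta=0$ on $\{\rho\ge h/2\}$ and $|D^\alpha\zeta|\lesssim h^{-|\alpha|}$. Since $\zeta$ is constant near $\partial\Om$, it preserves $D(A_\gamma)$. Hence
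\[
\pi_lR(\lambda)\pi_{l'}=\pm\pi_l[\zeta,R(\lambda)]\pi_{l'}=\pm\pi_lR(\lambda)[\cA,\zeta]R(\lambda)\pi_{l'} .
\]
By \eqref{eq:res}, $\norm{[\cA,\zeta]R(\lambda)}\lesssim(\varrho h)^{-1}$. This proves \eqref{eq:off}.

\emph{Step 3: summation.} Let $f\in H^\infty(\Sigma_{\phi'})$ have polynomial decay at $0$ and $\infty$, with $\norm f_\infty\le1$. Let $F=f(\lambda_0+A_\gamma)$ be given by the Dunford integral. The right-hand side of \eqref{eq:off} is integrable over the contour, uniformly in $h$. So $\norm{\pi_lF\pi_{l'}}\lesssim1$ for $|l-l'|\ge2$. For $|l-l'|\le1$ the same bound follows from the unweighted result, because the weight is comparable to a constant on the union of the two layers.

These bounds also hold for the exponents $\gamma\pm\varepsilon$. On the $l$-th layer $w_{\gamma\pm\varepsilon}\eqsim2^{\mp l\varepsilon}w_\gamma$, and therefore
\[
\norm{\pi_lF\pi_{l'}}_{E_0\to E_0}\lesssim2^{-\varepsilon|l-l'|/p},\qquad l,l'\in\Z .
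\]
The space $E_0$ is the $\ell^p$-sum of the spaces $\pi_lE_0$. So Young's inequality gives $\norm F\lesssim1$.
\end{proof}

\appendix

\section{Pointwise Multipliers on the Boundary}\label{app}

We follow the paraproduct method of \cite[Appendix~B]{Li} and keep track of the parameter $\omega$.

\begin{lemma}\label{lem:mult}
Let $0<\sigma<2n$, $s\in[q,\infty)$, $r\in[p,\infty]$ and $\vartheta=\frac{2n}s+\frac{d-1}r$. Let $v\in A_q(\R)$ satisfy \eqref{eq:RH}, and let
\[
b\in F^{\sigma/2n}_{s,p}(\R;L^r(\R^{d-1};\cB(X)))\cap L^s(\R;B^\sigma_{r,p}(\R^{d-1};\cB(X))).
\]
\begin{enumerate}
\item[(a)] If $a>\max\{0,\vartheta-\sigma\}$, then $\norm{bg}_{\sigma,\omega}\le C_b\norm g_{\sigma+a,\omega}$.
\item[(b)] If $\sigma>\vartheta$, then $b$ is bounded and H\"older continuous. For some $\varepsilon>0$ and some $C$ independent of $b$,
\[
\norm{bg}_{\sigma,\omega}\le(C\norm b_\infty+C_b\,\omega^{-\varepsilon})\norm g_{\sigma,\omega}.
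\]
\item[(c)] Let $-1<\mu'<\mu<q-1$ and $0<\sigma'<\sigma-2n(\mu-\mu')/q$. Then $\G^\sigma(\R)$ with weight $v_\mu$ embeds into $\G^{\sigma'}(\R)$ with weight $v_{\mu'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\frac1{\tilde p}=\frac1p-\frac1r$, and let $I$ be an interval of length $2^{-2nl}$. Writing $S_lg=S^{l+1}S_lg$ and using Young's inequality in $x'$, we find
\[
\sup_{t\in I}\norm{S_lg(t)}_{L^{\tilde p}}\lesssim2^{l(d-1)/r}\inf_{t\in I}M|S_lg|(t).
\]
Apply \eqref{eq:RH} on each interval of a partition of $\R$, and use $\ell^q\subset\ell^{\tilde q}$. This yields
\begin{equation}\label{eq:nik}
\norm{v^{1/q}S_lg}_{L^{\tilde q}(\R;L^{\tilde p})}\lesssim2^{l\vartheta}\norm{S_lg}_0 .
\end{equation}
The same argument with $\tilde p=p$ and $\int_Iv_{\mu'}\lesssim|I|^{\mu'-\mu}\int_Iv_\mu$ proves (c).

For $k\ge1$ we have $S_k=(S_t^k-S_t^{k-1})S_x^k+S_t^{k-1}(S_x^k-S_x^{k-1})$. Hence
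\[
\norm{S_kb(t)}_{L^r}\lesssim\norm{(S_t^k-S_t^{k-1})b(t)}_{L^r}+M\big(\norm{(S_x^k-S_x^{k-1})b}_{L^r}\big)(t).
\]
By the Fefferman-Stein inequality and Bernstein's inequality,
\begin{equation}\label{eq:b}
\norm{(2^{k\sigma}\norm{S_kb}_{L^r})_k}_{L^s(\R;\ell^p)}\le C_b,\qquad\norm{S_kb}_\infty\le C_b2^{k(\vartheta-\sigma)}.
\end{equation}
The second estimate gives the boundedness and H\"older continuity in (b).

Decompose $bg=\Pi_1+\Pi_2$, where
\[
\Pi_1=\sum_k(S^kb)(S_kg),\qquad\Pi_2=\sum_k(S_kb)(S^{k-1}g).
\]
The estimates below show that both series converge in $L^q(\R,v;Y)$. Their partial sums add up to $(S^kb)(S^kg)$, which tends to $bg$ locally in measure. By \eqref{eq:series}, H\"older's inequality, \eqref{eq:nik} and \eqref{eq:b},
\[
\norm{\Pi_2}_\sigma\le C_b\sum_l2^{l\vartheta}\norm{S_lg}_0,\qquad
\norm{\Pi_2}_0\le C_b\sum_k2^{-k\sigma}\sum_{l<k}2^{l\vartheta}\norm{S_lg}_0 .
\]

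In case (a) these two quantities are bounded by $C_b\norm g_{\sigma+a}$ and $C_b\norm g_a$. Moreover, $\norm{S^kb}_\infty\le C_b2^{ka'}$ for some $a'\in(0,a)$, so $\Pi_1$ obeys the same bounds. Now \eqref{eq:gain} gives (a).

In case (b), \eqref{eq:series} gives $\norm{\Pi_1}_\sigma\le C\norm b_\infty\norm g_\sigma$. For $0<\varepsilon<\sigma-\vartheta$, \eqref{eq:gain} gives
\[
\norm{\Pi_2}_\sigma\le C_b\norm g_{\sigma-\varepsilon}\le C_b\,\omega^{-\varepsilon}\norm g_{\sigma,\omega}.
\]
Together with $\norm{bg}_0\le\norm b_\infty\norm g_0$, this proves (b).
\end{proof}

\end{document}
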